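\documentclass[3p,times]{elsarticle}
\usepackage{amsmath,amsthm,amssymb,amsfonts}

\newtheorem{thm}{Theorem}
\newtheorem{lema}{Lemma}
\newtheorem{Cor}[lema]{Corollary}
\newtheorem{definition}[lema]{Definition}
\newtheorem{Rem}[lema]{Remark}

\newcommand{\ku}{\Bbbk}
\newcommand{\ot}{\otimes}
\newcommand{\BV}{\mathfrak B}
\newcommand{\D}{\mathfrak D}
\newcommand{\Sn}{\mathbb S}
\newcommand{\E}{\mathcal E}
\newcommand{\fd}{\mathfrak d}
\newcommand{\id}{\operatorname{id}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Mat}{\operatorname{Mat}}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\ntop}{n_{top}}

\begin{document}

\begin{frontmatter}

\title{Semisimple deformations of Nichols algebras over non-abelian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $V$ be a simple orthogonal Yetter-Drinfeld module over a finite group whose Nichols algebra $\BV(V)$ is finite-dimensional and quadratic. We attach to $V$ an analogue of the Clifford algebra and prove that it is a semisimple PBW deformation of $\BV(V)$. The proof uses the skew derivations of this algebra, in two mirror-image ways. As an application, we show that the Fomin-Kirillov algebra $\E_5$, of dimension $8294400$, deforms to the full algebra of $2880\times2880$ matrices.
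\end{abstract}

\end{frontmatter}

\section{Introduction}

Finite-dimensional Nichols algebras over non-abelian groups are often regarded as exotic exterior algebras. The best known are the Fomin-Kirillov algebras $\E_3$, $\E_4$ and $\E_5$ \cite{FK}, of dimensions $12$, $576$ and $8294400$. There are no further ones in this family, because $\E_n$ is infinite-dimensional for $n\geq6$ \cite{AAHLRV,Z}. An exterior algebra deforms to a Clifford algebra, which is semisimple. Heckenberger and Vendramin \cite{HV} opened the problem of deciding when the PBW deformations of finite-dimensional Nichols algebras are semisimple. They solved it for $\E_3$ and for one other small algebra by explicit computation. The case of $\E_4$ has been studied since, notably by K.~Wolf. As far as we know, it has remained open whether $\E_5$ has any semisimple PBW deformation. We prove that it does, by an argument that covers a whole class of Nichols algebras.

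Let us fix the setting. The field $\ku$ is algebraically closed of characteristic zero, $G$ is a finite group and $V$ is a simple Yetter-Drinfeld module over $\ku G$ with braiding $c$. We assume that $V$ is {\it orthogonal}: it carries an invariant symmetric form $\beta$, and each $g\in G$ acts by $-1$ on the component $V_g$ (Definition \ref{def:orth}). We also assume that $\BV(V)$ is finite-dimensional and quadratic, so that $\BV(V)=T(V)/(\ker(1+c))$. The object of this paper is the algebra
$$
\Cl(V)=T(V)\big/\bigl(r-\beta(r)\mid r\in\ker(1+c)\bigr).
$$

For comparison, suppose that $c$ is minus the flip. Then $\BV(V)$ is an exterior algebra and $\Cl(V)$ is the usual Clifford algebra. It has the following properties.
\begin{enumerate}\renewcommand{\theenumi}{\alph{enumi}}\renewcommand{\labelenumi}{(\theenumi)}
\item\label{a} It is a PBW deformation of $\BV(V)$: its associated graded algebra is $\BV(V)$.
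\item\label{b} It is semisimple, and its simple components all have the same size.
\item\label{c} It is a free module of rank one for the adjoint action of $\BV(V)$.
\item\label{d} It is a twisted tensor product of algebras of dimension two.
\end{enumerate}
One usually derives \eqref{b} and \eqref{c} from \eqref{d}, or from an explicit spinor module. Neither tool is available for a general braiding. Property \eqref{a} does persist, and it is familiar from the theory of liftings; see \cite{GGI,HV} and Lemma \ref{le:socle}.

Our main result is that \eqref{b} and \eqref{c} persist as well, Theorems \ref{teo:ss} and \ref{teo:blocks}. Thus
$$
\Cl(V)\simeq\Mat_m(\ku)^{s}\quad\mbox{and}\quad\dim\BV(V)=s\,m^2,
$$
where $G$ permutes the $s$ factors transitively.

One step of the proof has a parallel in the work of Pogorelsky and Vay \cite{PV}. They defined Verma modules over the Drinfeld double $\D$ of $\BV(V)\#\ku G$ and showed, using only the grading of the Nichols algebra, that these modules have simple head and simple socle. The algebra $\Cl(V)$ deforms the dual of a Verma module, and it inherits a simple socle. In fact it does so twice, once for the left and once for the right skew derivations. Each of the two structures turns the Jacobson radical $J$ into the first step of a finite filtration. We construct a derivation which acts on the $k$-th layer of the left filtration by a scalar $k\kappa$, and on the $k$-th layer of the right filtration by $-k\kappa$. A trace computation gives
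$$
\kappa=-\frac{2\dim V}{\ntop},
$$
where $\ntop$ is the top degree of $\BV(V)$, Theorem \ref{teo:kappa}. Since $\kappa\neq0$, the two filtrations are compatible only if $J=0$.

The derivation is modelled on the commutator with a divided power in Lusztig's quantum groups, as in the quantum coadjoint action of De Concini, Kac and Procesi \cite{DKP}. Filtrations built from the radical are a familiar device in the study of simple module algebras.

\subsection{The Fomin-Kirillov algebras}

For $n\leq5$, the algebra $\E_n$ is the Nichols algebra of an orthogonal module $V_n$ over $\Sn_n$. The algebra $\Cl(V_n)$ has generators $x_{ij}=-x_{ji}$, with $1\leq i\neq j\leq n$, and relations
\begin{align}\label{eq:ClFK}
x_{ij}^2=1,\qquad x_{ij}x_{kl}=x_{kl}x_{ij},\qquad x_{ij}x_{jk}+x_{jk}x_{ki}+x_{ki}x_{ij}=0
\end{align}
for distinct $i,j,k,l$. Replacing $1$ by $0$ gives $\E_n$. We obtain the following in Theorem \ref{teo:Sn}.
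\begin{itemize}
\item $\Cl(V_5)\simeq\Mat_{2880}(\ku)$. This accounts for the fact that $\dim\E_5=2880^2$ is a square.
\item $\Cl(V_4)$ is isomorphic to $\Mat_{24}(\ku)$ or to $\Mat_{12}(\ku)^4$.
\item $\Cl(V_3)\simeq\Mat_2(\ku)^3$, in agreement with \cite{HV}.
\item The same statements hold for the second Nichols algebra of transpositions, and the statement for $n=4$ holds for the Nichols algebra of $4$-cycles.
\end{itemize}
Corollary \ref{cor:hopf} then describes the simple modules of a family of pointed Hopf algebras with diagram $\E_5$.

Some comments on the scope of these results are in order.
\begin{itemize}
\item[$\circ$] We claim no novelty for $\E_3$ and $\E_4$, and our argument does not decide between the two possibilities for $\Cl(V_4)$.
\item[$\circ$] We exhibit one semisimple deformation. We do not find all the semisimple members of the larger families considered in \cite{HV}.
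\item[$\circ$] The Nichols algebras of affine racks of dimensions $72$, $1280$, $5184$ and $326592$ are not quadratic, and they are not covered.
\end{itemize}

\section{Preliminaries}

All vector spaces are over $\ku$, and $e$ is the identity of the finite group $G$. We write $[a,b]=ab-ba$ for the ordinary commutator. Sums in tensors are often left implicit.

\subsection{}
A Yetter-Drinfeld module over $\ku G$ is a $G$-graded $G$-module $M$ with $g\cdot M_t=M_{gtg^{-1}}$. We write $|a|\in G$ for the degree of a $G$-homogeneous element $a$, and formulas involving $|a|$ are extended by linearity. A {\it morphism} preserves both structures. A subspace is {\it stable} if it is a Yetter-Drinfeld submodule. An element is {\it invariant} if it has degree $e$ and is fixed by $G$.

These modules form a semisimple braided category, with
$$
c(a\ot b)=|a|\cdot b\ot a\quad\mbox{and}\quad c^{-1}(a\ot b)=b\ot|b|^{-1}\cdot a.
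$$
The tensor product of two algebras in this category has multiplication
$$
(a\ot b)(a'\ot b')=a\,(|b|\cdot a')\ot bb'.
$$
On $V^{\ot3}$ we set $c_1=c\ot\id$ and $c_2=\id\ot c$.

\subsection{}\label{sub:nichols}
The tensor algebra $T(V)$ is a graded braided Hopf algebra in which $V$ is primitive. The Nichols algebra $\BV(V)$ is a quotient of it. We use the following standard facts; see \cite{HS}.
\begin{enumerate}
\item[(N1)] For $n\geq1$, the components $\BV^n(V)\to V\ot\BV^{n-1}(V)$ and $\BV^n(V)\to\BV^{n-1}(V)\ot V$ of the coproduct are injective. In particular, no non-zero element of degree $\geq2$ is primitive.
\item[(N2)] The relations of degree two form the space $\ker(1+c)$, and they are primitive in $T(V)$.
\item[(N3)] The graded algebra dual to the coalgebra $\BV(V)$ is $\BV(V^*)$, up to passing to the opposite algebra.
\item[(N4)] If $\BV(V)$ is finite-dimensional with top degree $\ntop$, then $\dim\BV^i(V)=\dim\BV^{\ntop-i}(V)$.
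\end{enumerate}

\subsection{Verma modules}\label{sub:verma}
The double $\D$ has a triangular decomposition $\BV(V)\ot\D(G)\ot\BV(\overline V)$, where $\overline V$ is dual to $V$. A Verma module is induced from a simple $\D(G)$-module, and it is free over one of the two Nichols algebras. It is shown in \cite[Section 3]{PV} that any element with non-zero component in the highest weight generates the whole Verma module, even if the element is not homogeneous.

Dualize this statement for the trivial weight. The dual module is a Nichols algebra on which half of $\D$ acts by skew derivations, and every non-zero subspace closed under these derivations contains $1$. Because no homogeneity is required, the statement survives a filtered deformation. We prove the form that we need in Lemma \ref{le:socle}.

\subsection{Orthogonal modules}

\begin{definition}\label{def:orth}
A simple Yetter-Drinfeld module $V$ is {\it orthogonal} if
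\begin{enumerate}
\item[(O1)] $|v|\cdot v=-v$ for every $G$-homogeneous $v\in V$, and
\item[(O2)] there is a non-zero symmetric $G$-invariant bilinear form $\beta$ on $V$ such that $\beta(V_g,V_t)=0$ unless $gt=e$.
\end{enumerate}
\end{definition}

The form $\beta$ is non-degenerate because $V$ is simple. Hence $V\simeq V^*$. Put $d=\dim V$. Choose a $G$-homogeneous basis $\{x_i\}$ and let $\{x^i\}$ be its dual basis for $\beta$, so that $|x^i|=|x_i|^{-1}$. The tensor
$$
\gamma=\sum_ix_i\ot x^i
$$
is symmetric and invariant, and $\beta(\gamma)=d$. By (O1) we have $c(\gamma)=-\gamma$. The invariance of $\gamma$ gives
\begin{align}\label{eq:slide}
c_1c_2(\gamma\ot v)=v\ot\gamma\quad\mbox{and}\quad c_2c_1(v\ot\gamma)=\gamma\ot v\qquad\mbox{for all }v\in V.
\end{align}

\section{The Clifford algebra of an orthogonal module}

In this section $V$ is orthogonal, and $\BV=\BV(V)$ is finite-dimensional and quadratic. We abbreviate $A=\Cl(V)$.

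We first realize $A$ as a fiber of a graded braided Hopf algebra. Then we construct a derivation, compute the scalar $\kappa$ attached to it, and deduce the structure of $A$.

\begin{definition}
Let $R$ be the quotient of $T(V)$ by the ideal generated by $\ker(1+c)\cap\ker\beta$ and by the elements $\gamma v-v\gamma$, $v\in V$. We denote by $\pi:T(V)\to R$ the projection and put $z=\pi(\gamma)/d$.
\end{definition}

The generators of this ideal span a stable subspace. They are primitive, by (N2) and the invariance of $\gamma$. Hence $R=\bigoplus_nR^n$ is a graded braided Hopf algebra, and $z\in R^2$ is central, invariant and primitive. Since $\ker(1+c)=(\ker(1+c)\cap\ker\beta)\oplus\ku\gamma$, we have
$$
R/(z)=\BV\quad\mbox{and}\quad R/(z-1)=A.
$$

Let $f:R\to\ku$ be the functional that equals $\beta$ on $R^2$ and vanishes in the other degrees. Thus $f(z)=1$. We consider the operators
$$
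f^l=(f\ot\id)\Delta,\qquad f^r=(\id\ot f)\Delta,\qquad h(u)=nu\quad(u\in R^n).
$$
We write $\partial^l:R\to V\ot R$ and $\partial^r:R\to R\ot V$ for the components of $\Delta$ whose left, respectively right, tensorand has degree one.

\begin{lema}\label{le:R}
Let $F$ be $f^l$ or $f^r$.
\begin{enumerate}
\item[(i)] $[F,z]=1$, and multiplication gives an isomorphism $\ku[z]\ot\ker F\simeq R$. Hence $\ker F\simeq\BV$ as graded vector spaces.
\item[(ii)] The operator $2zF-h$ commutes with $z$, and it acts by $-i$ on $R^i\cap\ker F$.
\item[(iii)] $R$ has no non-zero primitive element of degree $\geq3$.
\end{enumerate}
\end{lema}

\begin{proof}
(i) Apply $f\ot\id$ or $\id\ot f$ to $\Delta(zu)=(z\ot1+1\ot z)\Delta(u)$. This gives $F(zu)=u+zF(u)$. Therefore $F(z^ku)=kz^{k-1}u$ for $u\in\ker F$. It follows that $z^k$ is injective on $\ker F$ and that the sum of the spaces $z^k\ker F$ is direct.

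We show by induction on the degree that this sum is $R$. If $F(u)=\sum_kz^ku_k$ with $u_k\in\ker F$, then $u-\sum_kz^{k+1}u_k/(k+1)$ lies in $\ker F$.

(ii) follows from (i) and $[h,z]=2z$.

(iii) A primitive element of degree $\geq3$ lies in $\ker F$. It also lies in $zR$, by (N1). So it is zero by (i).
\end{proof}

The maps $\partial^l$ and $\partial^r$ are $\ku[z]$-linear. They induce morphisms $\partial^l:A\to V\ot A$ and $\partial^r:A\to A\ot V$. These are derivations for the $A$-bimodule structures
\begin{align}\label{eq:bimod}
a\,(v\ot b)\,a'=|a|\cdot v\ot aba'\quad\mbox{and}\quad a\,(b\ot v)\,a'=ab\,(|v|\cdot a')\ot v.
\end{align}

\begin{lema}\label{le:socle}
The algebra $A$ is a PBW deformation of $\BV$. Moreover, let $U\subseteq A$ be a non-zero subspace such that $\partial^lU\subseteq V\ot U$ or $\partial^rU\subseteq U\ot V$. Then $1\in U$. In particular, $\ker\partial^l=\ker\partial^r=\ku$.
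\end{lema}

\begin{proof}
By Lemma \ref{le:R}, $R$ is a free graded $\ku[z]$-module. So the filtration of $A=R/(z-1)$ by degree has associated graded algebra $R/(z)=\BV$.

Let $u\in A$ have filtration degree exactly $n\geq1$. By (N1), $\partial^lu$ and $\partial^ru$ are non-zero, and their components in $A$ have filtration degree $<n$. Hence a non-zero element of $U$ of least filtration degree is a scalar.
\end{proof}

\subsection{A derivation of degree two}

From now on $\gamma$ is regarded as an element of $R^1\ot R^1$, inside the algebra $R\ot R$. We put $\overline\Delta(u)=\Delta(u)-u\ot1-1\ot u$.

\begin{lema}\label{le:w}
There are a morphism $w:V\to R^3$ and a scalar $\kappa$ such that
$$
\overline\Delta w(v)=[\gamma,\Delta(v)]+\kappa\,(v\ot z-z\ot v)\qquad\mbox{for all }v\in V.
$$
\end{lema}

\begin{proof}
Write $\varphi(v)=[\gamma,v\ot1+1\ot v]$, and let $\mu$ denote multiplication. Then
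$$
\varphi(v)=(\mu\ot\id)\bigl(c_2(\gamma\ot v)-v\ot\gamma\bigr)+(\id\ot\mu)\bigl(\gamma\ot v-c_1(v\ot\gamma)\bigr).
$$
We have $\overline\Delta\mu=1+c$ on $V\ot V$. By \eqref{eq:slide}, $c_2^{\pm1}(\gamma\ot v)=c_1^{\mp1}(v\ot\gamma)$. Hence
\begin{align*}
(\overline\Delta\ot\id)\varphi(v)&=(1+c_1)(c_1^{-1}-1)(v\ot\gamma)=(c_1^{-1}-c_1)(v\ot\gamma),\\
(\id\ot\overline\Delta)\varphi(v)&=(1+c_2)(1-c_2^{-1})(\gamma\ot v)=(c_1^{-1}-c_1)(v\ot\gamma).
\end{align*}
So the image of $\varphi(v)$ in $\BV\ot\BV$ is a cycle in the middle of the complex
$$
0\longrightarrow\BV^3\xrightarrow{\ \overline\Delta\ }(\BV^2\ot\BV^1)\oplus(\BV^1\ot\BV^2)\xrightarrow{\ \overline\Delta\ot\id-\id\ot\overline\Delta\ }V^{\ot3}.
$$
This complex is exact at $\BV^3$ by (N1). Its transpose is exact in the middle precisely when the dual algebra of $\BV$ has no new relations in degree three. That is the case by (N3), since $V^*\simeq V$ and $\BV$ is quadratic. Thus the image of $\varphi(v)$ equals $\overline\Delta\,\overline w(v)$ for a unique $\overline w(v)\in\BV^3$. By uniqueness, $\overline w$ is a morphism.

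Lift $\overline w$ to a morphism $w:V\to R^3$. Then $\overline\Delta w-\varphi$ is a morphism from $V$ to $(V\ot z)\oplus(z\ot V)$. By Schur's Lemma it has the form $v\mapsto\kappa_1v\ot z+\kappa_2z\ot v$. Finally, $\overline\Delta(zv)=v\ot z+z\ot v$. So we obtain $\kappa_2=-\kappa_1$ after adding a multiple of $zv$ to $w(v)$.
\end{proof}

In the next statement, $h\ot z$ is the operator $a\ot b\mapsto h(a)\ot zb$, and $z\ot h$ is defined similarly.

\begin{thm}\label{teo:der}
The map $w$ extends to a derivation $\fd$ of $R$. It is a morphism, it has degree two, it kills $z$, and for all $u\in R$ it satisfies
\begin{align}\label{eq:main}
\Delta\fd(u)=(\fd\ot\id+\id\ot\fd)\Delta(u)+[\gamma,\Delta(u)]+\kappa\,(h\ot z-z\ot h)\Delta(u).
\end{align}
\end{thm}

\begin{proof}
Extend $w$ to the morphism $\fd:T(V)\to R$ determined by $\fd(ab)=\fd(a)\pi(b)+\pi(a)\fd(b)$. We claim that, for all $u\in T(V)$,
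\begin{align}\label{eq:mainT}
\Delta\fd(u)=(\fd\ot\pi+\pi\ot\fd)\Delta(u)+[\gamma,\Delta\pi(u)]+\kappa\,(h\ot z-z\ot h)\Delta\pi(u).
\end{align}
Each term satisfies the Leibniz rule with respect to the algebra map $\Delta\pi$. For the first term on the right this holds because $\fd$ commutes with the braiding. For the last one it holds because $z$ is central and invariant. The two sides agree on $V$ by Lemma \ref{le:w}, and the claim follows.

Let $p$ be an element of $\ker(1+c)$ or one of the elements $\gamma v-v\gamma$. Then $p$ is primitive and $\pi(p)\in\ku z$. The element $\Delta(z)$ is central in $R\ot R$ and is killed by $h\ot z-z\ot h$. So \eqref{eq:mainT} says that $\fd(p)$ is primitive. It has degree at least four, hence it vanishes by Lemma \ref{le:R}(iii). Therefore $\fd$ descends to $R$ and $\fd(z)=0$.
\end{proof}

As $\fd$ is $\ku[z]$-linear, it induces a derivation $\xi$ of $A$. Take in \eqref{eq:main} the component whose left, respectively right, tensorand has degree one, and set $z=1$. For $u\in A$ we obtain
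\begin{align}\label{eq:lr}
\begin{split}
\partial^l\xi(u)&=(\id\ot\xi)\partial^l(u)+[\gamma,u]+\kappa\,\partial^l(u),\\
\partial^r\xi(u)&=(\xi\ot\id)\partial^r(u)+[\gamma,u]-\kappa\,\partial^r(u).
\end{split}
\end{align}
Here the commutator is taken in the bimodule $V\ot A$ in the first line, and in $A\ot V$ in the second. Note the opposite signs of $\kappa$.

\subsection{The value of $\kappa$}

Write $\partial^l(u)=v\ot a$ and $\partial^r(u)=b\ot y$, with the sums implicit and $v,y\in V$. We define four $\ku[z]$-linear operators on $R$:
$$
P_1(u)=va,\qquad P_2(u)=a\,(|a|^{-1}\cdot v),\qquad P_3(u)=by,\qquad P_4(u)=y\,(|y|^{-1}\cdot b).
$$

\begin{lema}\label{le:traces}
Each of the operators induced by $P_1,\dots,P_4$ on $A$ has trace $\frac12\,d\dim\BV$.
\end{lema}

The proof is a short computation for each operator, and it is given in the Appendix.

\begin{thm}\label{teo:kappa}
We have $\kappa=-2d/\ntop$. In particular, $\kappa\neq0$.
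\end{thm}

\begin{proof}
Apply $f\ot\id$ to \eqref{eq:main}. The term $(\fd\ot\id)\Delta(u)$ contributes nothing, since the image of $\fd$ lies in degrees $\geq3$. The last term contributes $\kappa(2zf^l-h)(u)$. In the commutator only the component $\partial^l(u)=v\ot a$ matters, and
\begin{align*}
(f\ot\id)\bigl(\gamma\,(v\ot a)\bigr)&=\sum_i\beta(x_i,|x^i|\cdot v)\,x^ia=-va,\\
(f\ot\id)\bigl((v\ot a)\,\gamma\bigr)&=\sum_i\beta(v,|a|\cdot x_i)\,ax^i=a\,(|a|^{-1}\cdot v).
\end{align*}
We used the invariance of $\beta$ and (O1). Therefore
\begin{align}\label{eq:L}
[f^l,\fd]=-P_1-P_2+\kappa\,(2zf^l-h).
\end{align}

Now apply $\id\ot f$ to \eqref{eq:main}. This time the last term contributes $\kappa(h-2zf^r)(u)$, and
\begin{align*}
(\id\ot f)\bigl(\gamma\,(b\ot y)\bigr)&=\sum_i\beta(x^i,y)\,x_i\,(|x^i|\cdot b)=y\,(|y|^{-1}\cdot b),\\
(\id\ot f)\bigl((b\ot y)\,\gamma\bigr)&=\sum_i\beta(y,x^i)\,b\,(|y|\cdot x_i)=-by.
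\end{align*}
Therefore
\begin{align}\label{eq:R}
[f^r,\fd]=P_3+P_4-\kappa\,(2zf^r-h).
\end{align}

Subtracting \eqref{eq:R} from \eqref{eq:L}, we get
$$
[f^l-f^r,\fd]=-(P_1+P_2+P_3+P_4)+\kappa\,(2zf^l-h)+\kappa\,(2zf^r-h).
$$
By Lemma \ref{le:R}, the operators $f^l-f^r$, $2zf^l-h$ and $2zf^r-h$ are $\ku[z]$-linear. So the identity descends to the finite-dimensional space $A$, where we take traces.

The commutator has trace zero. Both $\ker f^l$ and $\ker f^r$ map isomorphically onto $A$. By Lemma \ref{le:R}(ii) and (N4), each of the operators $2zf^l-h$ and $2zf^r-h$ has trace
$$
-\sum_ii\dim\BV^i=-\tfrac12\,\ntop\dim\BV.
$$
Together with Lemma \ref{le:traces}, this gives $0=-2d\dim\BV-\kappa\,\ntop\dim\BV$.
\end{proof}

\subsection{Semisimplicity}

Let $J$ be the Jacobson radical of $A$, and let $L_a$ denote left multiplication by $a$. In characteristic zero, $J$ is the radical of the form $(a,b)\mapsto\tr L_{ab}$. This form is $G$-invariant, and $\tr L_a=0$ if $a$ is $G$-homogeneous of degree $\neq e$. So $J$ is stable. Moreover $\tr L_{\xi(a)}=\tr[\xi,L_a]=0$ for all $a$, and therefore $\xi(J)\subseteq J$.

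\begin{lema}\label{le:delta}
There are a derivation $\delta$ of $A$ and elements $q^l\in V\ot A$, $q^r\in A\ot V$ such that $\delta(A)\subseteq J$ and, for all $u\in A$,
\begin{align*}
\partial^l\delta(u)&=(\id\ot\delta)\partial^l(u)+[q^l,u]+\kappa\,\partial^l(u),\\
\partial^r\delta(u)&=(\delta\ot\id)\partial^r(u)+[q^r,u]-\kappa\,\partial^r(u).
\end{align*}
\end{lema}

\begin{proof}
The derivation induced by $\xi$ on the semisimple algebra $A/J$ is inner, say $[\overline p,-]$. It preserves the $G$-grading, so we may replace $\overline p$ by its component of degree $e$. It commutes with $G$, so we may then replace $\overline p$ by its average over $G$. Thus $\overline p$ lifts to an invariant element $p\in A$.

Put $\delta=\xi-[p,-]$. Then $\delta(A)\subseteq J$. Since $p$ is invariant, \eqref{eq:bimod} gives
$$
\partial^l[p,u]=(\id\ot[p,-])\partial^l(u)+[\partial^lp,u]\quad\mbox{and}\quad\partial^r[p,u]=([p,-]\ot\id)\partial^r(u)+[\partial^rp,u].
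$$
By \eqref{eq:lr}, the elements $q^l=\gamma-\partial^lp$ and $q^r=\gamma-\partial^rp$ have the required properties.
\end{proof}

\begin{thm}\label{teo:ss}
The algebra $\Cl(V)$ is a semisimple PBW deformation of $\BV(V)$.
\end{thm}

\begin{proof}
By Lemma \ref{le:socle} it remains to show that $J=0$. Define
$$
J_0=A,\qquad J_1=J,\qquad J_{k+1}=\{u\in J_k\mid\partial^l(u)\in V\ot J_k\}\quad(k\geq1).
$$
If $I$ is a stable ideal, then \eqref{eq:bimod} shows that $V\ot I$ is a sub-bimodule of $V\ot A$ which contains $I(V\ot A)$ and $(V\ot A)I$. Since $\partial^l$ is a derivation and a morphism, it follows by induction that every $J_k$ is a stable ideal. By construction, $\partial^lJ_k\subseteq V\ot J_{k-1}$ for $k\geq1$.

The chain stabilizes at a subspace $U\subseteq J$ with $\partial^lU\subseteq V\ot U$. As $1\notin J$, Lemma \ref{le:socle} gives $U=0$.

We claim that
\begin{align}\label{eq:layers}
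(\delta-k\kappa)J_k\subseteq J_{k+1}\qquad\mbox{for all }k\geq0.
\end{align}
For $k=0$ this is the inclusion $\delta(A)\subseteq J$. Let $k\geq1$ and assume the claim for $k-1$. Then $\delta(J_k)\subseteq J_k$, because $J_k\subseteq J_{k-1}$. For $u\in J_k$, Lemma \ref{le:delta} gives
$$
\partial^l(\delta-k\kappa)(u)=\bigl(\id\ot(\delta-(k-1)\kappa)\bigr)\partial^l(u)+[q^l,u].
$$
The first summand lies in $V\ot J_k$ by the inductive hypothesis. The second lies there because $J_k$ is a stable ideal. This proves \eqref{eq:layers}.

Hence every eigenvalue of $\delta$ on $J$ belongs to $\{\kappa,2\kappa,3\kappa,\dots\}$. The same argument applies to $\partial^r$, with $-\kappa$ in place of $\kappa$. So every eigenvalue of $\delta$ on $J$ also belongs to $\{-\kappa,-2\kappa,-3\kappa,\dots\}$. These two sets are disjoint by Theorem \ref{teo:kappa}. Therefore $J=0$.
\end{proof}

The {\it adjoint action} of $T(V)$ on $A$ is given by $\operatorname{ad}(v)(u)=vu-(|v|\cdot u)v$. A $G$-homogeneous $r\in\ker(1+c)$ is primitive, so it acts by $u\mapsto\beta(r)(u-|r|\cdot u)$. This is zero, because $\beta(r)=0$ unless $|r|=e$. Thus the adjoint action factors through $\BV$.

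\begin{thm}\label{teo:blocks}
\begin{enumerate}
\item[(i)] The group $G$ permutes the simple components of $\Cl(V)$ transitively. Hence $\Cl(V)\simeq\Mat_m(\ku)^s$, where $s$ is the index of a subgroup of $G$ and $s\,m^2=\dim\BV(V)$.
\item[(ii)] Under the adjoint action, $\Cl(V)$ is a free $\BV(V)$-module of rank one.
\end{enumerate}
\end{thm}

\begin{proof}
By Theorem \ref{teo:ss}, $A$ is separable. So the derivation $\partial^r$ is inner: $\partial^r(u)=[q,u]$ with $q=\sum_jb_j\ot y_j\in A\ot V$. Since $\partial^r$ preserves the $G$-grading, we may assume that $|b_j||y_j|=e$ for all $j$. Explicitly,
$$
\partial^r(u)=\sum_j\bigl(b_j(|y_j|\cdot u)-ub_j\bigr)\ot y_j.
$$

(i) If $u$ is central and fixed by $G$, then $\partial^r(u)=0$, so $u\in\ku$ by Lemma \ref{le:socle}. Apply this to the sum of a $G$-orbit of primitive central idempotents.

(ii) Suppose that $\operatorname{ad}(V)(u)=0$. Then $vu=(|v|\cdot u)v$ for all $G$-homogeneous $v\in V$. Acting with $G$, we see that the same holds for every $g\cdot u$. Hence $a(g\cdot u)=(|a|g\cdot u)a$ for all $G$-homogeneous $a\in A$ and all $g\in G$. In particular $b_j(|y_j|\cdot u)=ub_j$. So $\partial^r(u)=0$ and $u\in\ku$.

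Thus the $\BV$-module $A$ has a one-dimensional socle. As $\BV$ is a local Frobenius algebra, $A$ embeds in the regular module. The dimensions agree, so the embedding is an isomorphism.
\end{proof}

\section{The Nichols algebras at the symmetric groups}

Let $3\leq n\leq5$. We consider three kinds of simple Yetter-Drinfeld modules over $\ku\Sn_n$.
\begin{itemize}
\item $V_n$ is spanned by $x_{ij}=-x_{ji}$, with $|x_{ij}|=(ij)$ and $g\cdot x_{ij}=x_{g(i)g(j)}$. The $x_{ij}$ with $i<j$ are orthonormal for $\beta$.
\item $V_n^-$ has a basis $x_a$ indexed by the transpositions, with $|x_a|=a$ and $g\cdot x_a=\sgn(g)\,x_{gag^{-1}}$. This basis is orthonormal.
\item For $n=4$, $W$ has a basis $x_a$ indexed by the $4$-cycles, with degrees and action given by the same formulas as for $V_n^-$. Here $\beta(x_a,x_b)$ is $1$ if $ab=e$, and $0$ otherwise.
\end{itemize}
Conditions (O1) and (O2) are clear in each case.

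The Nichols algebras of all these modules are known to be quadratic. Their dimensions are $12$, $576$ and $8294400$ for $n=3$, $4$ and $5$, respectively. See \cite{FK,MS} for transpositions with $n\leq4$ and \cite{AG} for $W$. The case $n=5$ rests on computations of Roos and Gra\~na; see \cite{FK,GGI,Ve}. In particular $\BV(V_n)=\E_n$, and $\Cl(V_n)$ is presented by \eqref{eq:ClFK}.

\begin{thm}\label{teo:Sn}
The Clifford algebras of these modules are semisimple PBW deformations of their Nichols algebras. More precisely:
\begin{enumerate}
\item[(i)] $\Cl(V_5)\simeq\Cl(V_5^-)\simeq\Mat_{2880}(\ku)$.
\item[(ii)] Each of $\Cl(V_4)$, $\Cl(V_4^-)$ and $\Cl(W)$ is isomorphic to $\Mat_{24}(\ku)$ or to $\Mat_{12}(\ku)^4$.
\item[(iii)] $\Cl(V_3)\simeq\Cl(V_3^-)\simeq\Mat_2(\ku)^3$.
\end{enumerate}
\end{thm}

\begin{proof}
We apply Theorems \ref{teo:ss} and \ref{teo:blocks}.

(i) We have $s\,m^2=2880^2$, so $s$ is a square. It divides $120$, so $s=1$ or $s=4$. The group $\Sn_5$ has no subgroup of index $4$. Hence $s=1$.

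(ii) Here $s\,m^2=24^2$ and $s$ divides $24$. Hence $s=1$ or $s=4$.

(iii) Here $s\,m^2=12$ and $s$ divides $6$. Hence $s=3$.
\end{proof}

\begin{Rem}
For $V=V_5$, the algebra $R$ is a flat family over $\ku[z]$ with special fiber $\E_5$. Rescaling the generators identifies every other fiber with $\Cl(V_5)$. Thus $\E_5$ lies in the closure of the orbit of $\Mat_{2880}(\ku)$ in the variety of associative algebras of dimension $2880^2$.
\end{Rem}

\subsection{Some pointed Hopf algebras with diagram $\E_5$}

For $N\geq1$, let
$$
\Gamma_N=\{(\sigma,i)\in\Sn_5\times\mathbb Z/2N\mid\sgn\sigma=(-1)^i\}.
$$
This group acts on $V_5$ through $\Sn_5$. We give $x_{ij}$ the degree $((ij),1)$, whose square is the central element $\zeta=(e,2)$. Let $H_N$ be the quotient of $T(V_5)\#\ku\Gamma_N$ by the relations \eqref{eq:ClFK}, with $x_{ij}^2=1$ replaced by $x_{ij}^2=1-\zeta$. All these relations are skew-primitive, so $H_N$ is a pointed Hopf algebra.

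\begin{Cor}\label{cor:hopf}
There is a twisted group algebra $\ku_\psi\Sn_5$, independent of $N$, such that
$$
H_N\simeq(\E_5\#\ku\Sn_5)\times\bigl(\Mat_{2880}(\ku)\ot\ku_\psi\Sn_5\bigr)^{N-1}
$$
as algebras. Hence every simple $H_N$-module is either a simple $\Sn_5$-module, or a projective module of dimension $2880\dim S$ with $S$ a simple $\ku_\psi\Sn_5$-module.
\end{Cor}

\begin{proof}
The algebra $H_N$ is the product of the quotients $H_N/(\zeta-\omega)$ with $\omega^N=1$. Choose $\eta$ with $\eta^2=\omega$. The map $(\sigma,i)\mapsto\eta^i\sigma$ identifies $\ku\Gamma_N/(\zeta-\omega)$ with $\ku\Sn_5$. So
$$
H_N/(\zeta-\omega)\simeq\bigl(R/(z-1+\omega)\bigr)\#\ku\Sn_5.
$$
For $\omega=1$ this is $\E_5\#\ku\Sn_5$. For $\omega\neq1$ it is $\Cl(V_5)\#\ku\Sn_5$, after rescaling the generators. By Theorem \ref{teo:Sn} and the Skolem-Noether theorem, $\Sn_5$ acts on $\Cl(V_5)$ through a projective representation. This gives the stated form of the smash product.
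\end{proof}

\section*{Appendix}

\subsection*{Proof of Lemma \ref{le:traces}}

Let $\mu$ denote multiplication, on $V\ot A$ or on $A\ot V$. We have
$$
P_1=\mu\,\partial^l,\qquad P_2=\mu\,c^{-1}\partial^l,\qquad P_3=\mu\,\partial^r,\qquad P_4=\mu\,c^{-1}\partial^r.
$$
By cyclicity of the trace, we may move $\mu$ to the right end. This gives an operator $Q_j$ on $V\ot A$ or $A\ot V$ with $\tr Q_j=\tr P_j$. Write $\partial^l(u)=v\ot a$ and $\partial^r(u)=b\ot y$ as before. For $x\in V$, the Leibniz rules give
\begin{align*}
Q_1(x\ot u)&=\partial^l(xu)=x\ot u+|x|\cdot v\ot xa,\\
Q_2(u\ot x)&=c^{-1}\partial^l(ux)=u\ot x+ax\ot|x|^{-1}|a|^{-1}\cdot v,\\
Q_3(u\ot x)&=\partial^r(ux)=u\ot x+b\,(|y|\cdot x)\ot y,\\
Q_4(x\ot u)&=c^{-1}\partial^r(xu)=x\ot u+y\ot|y|^{-1}\cdot(xb).
\end{align*}
We take the partial trace over $V$ of each second summand. That is, we put $x=x_i$, apply $\beta(x^i,-)$ to the tensorand in $V$, and sum over $i$. By (O1), $\beta(x^i,|x_i|^{\pm1}\cdot v')=-\beta(x^i,v')$ for every $v'\in V$. The four results are
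$$
-va,\qquad-a\,(|a|^{-1}\cdot v),\qquad b\,(|y|\cdot y)=-by,\qquad|y|^{-1}\cdot(yb)=-y\,(|y|^{-1}\cdot b).
$$
In each case this is $-P_j(u)$. Hence $\tr P_j=d\dim A-\tr P_j$, and the lemma follows. \qed

\subsection*{A direct computation of $\kappa$}

The following computation is not used in the proofs. It checks Theorem \ref{teo:kappa} independently, for $V=V_n^-$.

Fix $a=(ij)$. For each $k\neq i,j$, put $p=(ik)$ and $t=(jk)$. In $R$ we have $x_a^2=z$, the three-term relations hold, and the generators attached to disjoint transpositions anticommute. Set
$$
Y_k=x_tx_a\ot x_p+x_px_a\ot x_t-x_p\ot x_tx_p-x_t\ot x_px_t.
$$
Then
$$
[\gamma,\Delta(x_a)]=2(x_a\ot z-z\ot x_a)+\sum_kY_k\quad\mbox{and}\quad\overline\Delta(x_px_tx_p)=-Y_k-x_a\ot z.
$$
So Lemma \ref{le:w} holds with
$$
w(x_a)=-\sum_kx_px_tx_p-\frac{n-2}2\,zx_a\quad\mbox{and}\quad\kappa=\frac{n-6}2.
$$
Theorem \ref{teo:kappa} now gives $\ntop=2n(n-1)/(6-n)$. For $n=3,4,5$ this equals $4$, $12$ and $40$, which are the known top degrees. The pole at $n=6$ is consistent with \cite{AAHLRV,Z}.

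\end{document}
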